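\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{float}

\title{\boldmath Simplest Neutrino Mixing and All Cyclotomic Textures from $S_4$ Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{In 2012, Krishnan, Harrison and Scott obtained the ``Simplest'' neutrino texture from an $S_4$ model. Their phases were assumed, their flavon potential was tuned, and the motivating relation, $\sin^2\theta_{13}=2\Delta m^2_{21}/3\Delta m^2_{31}$, was lost. We remove all three limitations as a special case of a general result. Every family of Majorana mass matrices parameterised by polynomials with cyclotomic coefficients is the tree-level prediction of a renormalisable, non-supersymmetric see-saw model with a finite symmetry, in which the lepton doublets form an $S_4$ triplet. All allowed couplings are present, and for an open set of them the prediction holds at every global minimum of the potential. Conversely, models whose alignments are fixed by residual symmetries give only such families. We exhibit a linear Majorana texture which obeys the Simplest relation exactly for any lightest neutrino mass. That relation is now disfavoured, but the construction also yields its analogue with $3/4$ in place of $2/3$, giving $\sin^2\theta_{13}=0.02223\pm0.00025$, against the measured $0.02240^{+0.00052}_{-0.00057}$.}

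\begin{document}

\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

The solar and reactor mixing angles and both neutrino mass-squared differences are now known at the percent level. The JUNO experiment~\cite{JUNO} finds $\sin^2\theta_{12}=0.3036\pm0.0064$. For normal ordering, the global fit of ref.~\cite{NuFit} gives $\sin^2\theta_{13}=0.02240^{+0.00052}_{-0.00057}$ and $\Delta m^2_{21}/\Delta m^2_{31}\simeq0.030$. Long before $\theta_{13}$ was measured, Harrison and Scott proposed that these two small numbers are related. They generalised tribimaximal mixing~\cite{TBM} to ``tri$\chi$maximal'' mixing (T$\chi$M)~\cite{TXM}, in which $|U_{e2}|^2=1/3$, $\theta_{23}=45^\circ$ and $\delta_{CP}=\pm90^\circ$. Their ``Simplest'' ansatz~\cite{simplest} for the hermitian square of the mass matrix gives in addition
\begin{equation}\label{eq:relation}
\sin^2\theta_{13}=\kappa\,\frac{\Delta m^2_{21}}{\Delta m^2_{31}},
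\end{equation}
with $\kappa=2/3$.

A flavour symmetry, however, constrains the mass matrix itself. We write the Majorana mass term as $\frac12\nu^TM\nu$. In the flavour basis, consider
\begin{equation}\label{eq:texture}
M=aI+cP+\frac{iy}{\sqrt3}\begin{pmatrix}0&-1&1\\-1&1&0\\1&0&-1\end{pmatrix}
+\epsilon\,\frac{iy}{3}\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix},\qquad
P=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},
\end{equation}
where $a$, $c$ and $y$ are real. Krishnan, Harrison and Scott~\cite{KHS} built an $S_4$ model in which the heavy neutrinos have this mass matrix with $\epsilon=0$. The resulting relation involves the inverse masses of the light neutrinos in place of their squares, so Eq.~(\ref{eq:relation}) is not recovered.

It is recovered exactly if the light neutrinos have the mass matrix~(\ref{eq:texture}) with $\epsilon=1$. Let $V$ be the unitary matrix with columns $(2,-1,-1)/\sqrt6$, $(1,1,1)/\sqrt3$ and $i(0,1,-1)/\sqrt2$. Then
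\begin{equation}\label{eq:block}
V^TMV=\begin{pmatrix}c+a&0&y\\0&c+a+i\epsilon y&0\\y&0&c-a\end{pmatrix}.
\end{equation}
The 1--3 block, $\hat M$, is an arbitrary real symmetric matrix. It is diagonalised by a rotation through some angle $\chi$, so the mixing is T$\chi$M with $\sin^2\theta_{13}=\frac23\sin^2\chi$. (That a commuting imaginary term preserves such mixing is known; see e.g.~\cite{KingNishi}.) For $\epsilon=1$ the first two rows of Eq.~(\ref{eq:block}) have the same norm, and therefore
\begin{equation}\label{eq:m2}
m_2^2=(c+a)^2+y^2=(\hat M^2)_{11}=m_1^2\cos^2\chi+m_3^2\sin^2\chi .
\end{equation}
This says that $\sin^2\chi=\Delta m^2_{21}/\Delta m^2_{31}$, which is Eq.~(\ref{eq:relation}), whatever the value of $m_1$.

The harder problem is to derive such a texture. In ref.~\cite{KHS} the phases of the couplings are assumed. The crucial vacuum expectation value (VEV), $(1,-\sqrt2,0)$, is obtained by imposing equalities among the coefficients of an eighth-degree potential, and couplings between different flavons are left out.

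Each of these difficulties has been addressed in particular models. A generalised $CP$ symmetry can fix the phases~\cite{FHZ,DKLS}. Supersymmetric alignment leads to very predictive textures, e.g.~the Littlest Seesaw~\cite{LSS}. Without supersymmetry, an extension of the flavour group can eliminate harmful cross-couplings from the renormalisable potential~\cite{BabuGabriel,HS}. Closest to the present work is Krishnan's framework of the auxiliary group~\cite{Kr1,Kr2}, in which a mass matrix is a product of several VEVs, each fixed by a residual symmetry. In ref.~\cite{Kr3} he showed that the general renormalisable potential of one such model has a minimum with the required alignments. These constructions treat one texture at a time. For texture zeros there is a general result: any pattern of them can be enforced by an Abelian symmetry~\cite{GJLT}. We know of no corresponding result for arbitrary relations among the elements of the mass matrix, and the purpose of this paper is to supply one.

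A number is \emph{cyclotomic} if it is a rational linear combination of roots of unity. These numbers form a field, which contains $i$ and the square root of every rational number. By a \emph{cyclotomic texture} we mean a family
\begin{equation}\label{eq:cyc}
M_\nu=m_0\,\mathcal M(t_1,\dots,t_k),\qquad m_0,t_1,\dots,t_k\in\mathbb R,
\end{equation}
where $\mathcal M$ is a symmetric $3\times3$ matrix of polynomials with cyclotomic coefficients. Eq.~(\ref{eq:texture}) with $\epsilon=0$ or $1$, the Littlest Seesaw with a phase $2\pi/3$, and all patterns of zeros are examples. We prove two statements about the tree-level see-saw mass matrix.

\begin{itemize}
\item[i)] \emph{For every cyclotomic texture there is a renormalisable, non-supersymmetric type-I see-saw model, with one Higgs doublet, a finite symmetry group including $CP$, and the lepton doublets in a triplet of $S_4$, which has the following property. For an open set of coefficients in the most general scalar potential, at every global minimum, and for generic values of all the allowed Yukawa couplings, $M_\nu$ has the form~(\ref{eq:cyc}) in the flavour basis, up to complex conjugation. The parameters $m_0,t_1,\dots,t_k$ are free, and all flavon alignments are enforced by unbroken symmetries.}
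\item[ii)] \emph{Conversely, consider a renormalisable type-I see-saw model with one Higgs doublet, a finite symmetry group and free couplings, in which the VEVs are constrained only by residual symmetries. Its neutrino mass matrices form a cyclotomic texture in any basis in which the group acts on the doublets by cyclotomic matrices.}
\end{itemize}

Section~\ref{sec:group} contains the group theory. Statement i) is proved in Section~\ref{sec:model} and Appendix~A, and statement ii) in Section~\ref{sec:converse}. In Section~\ref{sec:data} we return to Eq.~(\ref{eq:relation}) and the data.

\section{The group $S_4$ and rigid matrices}
\label{sec:group}

We realise $S_4$ as the rotation group of a cube. With the coordinate axes normal to the faces (the cube basis), its triplet $\boldsymbol{3'}$ consists of the signed permutation matrices of determinant one. The $\mu$-$\tau$ rotated basis of ref.~\cite{KHS} is reached with the cyclotomic matrix
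\begin{equation}\label{eq:R}
R=\begin{pmatrix}1&0&0\\0&\frac1{\sqrt2}&\frac1{\sqrt2}\\0&-\frac1{\sqrt2}&\frac1{\sqrt2}\end{pmatrix}.
\end{equation}
As auxiliary groups we use $W(n,m)$, with $m$ even. This is the group of $n\times n$ matrices having exactly one non-zero entry in each row and column, that entry being an $m$th root of unity. It acts irreducibly on $\mathbb C^n$. Let $G$ be the direct product of $S_4$ with finitely many such groups. Complex conjugation is an automorphism of $G$, and adjoining it as $CP$ gives a finite group $\hat G$.

Let $\rho$ and $\rho'$ each be trivial or the defining representation of a factor of $G$. A matrix $T$ of the appropriate size transforms as
\begin{equation}
g\cdot T=\rho(g)\,T\,\rho'(g)^{-1},\qquad CP\cdot T=T^* .
\end{equation}
Let $G_T\subset G$ be its residual symmetry and $X$ its orbit under $G$. We call $T$ \emph{rigid} if every $G_T$-invariant matrix is a multiple of $T$, and $T^*\in X$. If $T$ is rigid, then so is every member of $X$.

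The simplest examples are the column vectors
\begin{equation}\label{eq:Tl}
T_e=(1,0,0)^T,\qquad T_\mu=(0,1,1)^T,\qquad T_\tau=(0,-1,1)^T,
\end{equation}
with $\rho=\boldsymbol{3'}$ and $\rho'=\boldsymbol 1$. Each is real and is the axis of a non-trivial rotation of the cube, so each is rigid.

Although rigid matrices are very special, \emph{every cyclotomic matrix is, up to an integer factor, the product of two of them}. To see this, let $Y$ be a cyclotomic $d\times d'$ matrix. Suppose its rows and columns are acted on by factors $\Gamma$ and $\Gamma'$ of $G$, which may coincide. We take each to be $S_4$ or a group $W(\cdot\,,2)$, so that both consist of signed permutations and are irreducible over $\mathbb C$.

After multiplying $Y$ by a positive integer, every entry is a sum of $m$th roots of unity for some even $m$. After doubling, every entry has an even number of terms. Adding pairs $1+(-1)$, we can give all entries the same number $p>0$ of terms:
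\begin{equation}
Y_{jk}=\sum_{l=1}^p\zeta_{jkl},\qquad \zeta_{jkl}^m=1 .
\end{equation}
Now include in $G$ a further factor $W(n,m)$, with $n=dd'p$, acting on the triple index $(jkl)$. Define
\begin{equation}\label{eq:factor}
(T_1)_{i,(jkl)}=\delta_{ij},\qquad (T_2)_{(jkl),i}=\zeta_{jkl}\,\delta_{ki},\qquad\text{so that}\qquad T_1T_2=Y .
\end{equation}
The matrix $T_1$ transforms under $\Gamma\times W(n,m)$, and $T_2$ under $W(n,m)\times\Gamma'$.

The residual symmetry of $T_1$ contains all permutations of $(k,l)$ at fixed $j$. A matrix invariant under these has the form $CT_1$, where $C$ is $d\times d$. The residual symmetry also contains the pair $(g,\,g\otimes I\otimes I)$ for every $g\in\Gamma$, and invariance under this requires $gCg^{-1}=C$. By Schur's lemma $C\propto I$. Since $T_1$ is real, it is rigid. The same argument applies to $T_2$ when all the $\zeta_{jkl}$ equal one. The general $T_2$ is obtained from that case by acting with $\text{Diag}(\zeta_{jkl})\in W(n,m)$, so it too is rigid.

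\section{The model}
\label{sec:model}

We now turn rigid matrices into mass terms. The ingredients are familiar: chains of heavy messengers~\cite{FN}, families of $C_2$ symmetries permuted by the flavour group~\cite{GL}, and an inverse see-saw arrangement of the singlets~\cite{MV}. All fermions are written as left-handed Weyl fields, and all flavons are real gauge singlets. The fields are listed in Table~\ref{tab:fields}.

\begin{table}[H]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Field & Description & Transformation under $G$\\
\hline
$L$ & lepton doublets & $\boldsymbol{3'}$\\
$e^c,\ \mu^c,\ \tau^c$ & charged singlets & $\boldsymbol 1$\\
$N,\ N'$ & neutral singlets & $\boldsymbol{3'}$\\
$E^c,\ E$ & vector-like charged singlets & $\boldsymbol{3'}$\\
$\Psi,\ \Psi'$ & neutral singlets, one pair per bridge & $\boldsymbol n,\ \bar{\boldsymbol n}$ of $W(n,m)$\\
$S_x,\ S'_x$ & messengers, one set per link & $\rho,\ \rho^*$, with $x\in X$ permuted\\
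\hline
$H$ & Higgs doublet & $\boldsymbol 1$\\
$\phi_x,\ \phi'_x$ & flavons, one set per link & $x\in X$ permuted\\
$\sigma$ & flavons, one per heavy pair & $\boldsymbol 1$\\
$\eta_g$ & flavon without Yukawa couplings & $g\in\hat G$ permuted\\
\hline
\end{tabular}
\end{center}
\caption{The fields of the model. Links and bridges are defined in the text. A non-linear texture needs one more pair of neutral multiplets, $Z$ and $Z'$.}
\label{tab:fields}
\end{table}

\subsection{Links and bridges}

Let $T$ be rigid, with orbit $X$, and let $F$ and $F'$ be fermion multiplets transforming as $\rho^*$ and $\rho'$. A \emph{link} from $F$ to $F'$ consists of messengers $S_x,S'_x$ and flavons $\phi_x,\phi'_x$ for each $x\in X$, together with a singlet flavon $\sigma$. Its couplings are
\begin{equation}\label{eq:link}
\mathcal L_T=\sum_{x\in X}\left(\phi_x\,F^TA_xS_x+\sigma\,S_x'^{\,T}B_xS_x+\phi'_x\,S_x'^{\,T}C_xF'\right).
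\end{equation}
An element $g\in G$ moves the label $x$ to $g\cdot x$, multiplying $S_x$ by $\rho(g)$ and $S'_x$ by $\rho(g)^*$. $CP$ acts canonically on all fields and moves $x$ to $x^*$. The coupling matrices are arbitrary apart from the conditions for invariance,
\begin{equation}\label{eq:cov}
A_{g\cdot x}=\rho A_x\rho^{-1},\quad B_{g\cdot x}=\rho B_x\rho^{-1},\quad C_{g\cdot x}=\rho\, C_x\rho'^{-1},\quad (A,B,C)_{x^*}=(A,B,C)_x^* .
\end{equation}
One solution is $A_x=B_x=I$, $C_x=x$, so $B_x$ is generically invertible.

Consider the product $\Pi_x=A_xB_x^{-1}C_x$. By Eq.~(\ref{eq:cov}) it satisfies $\Pi_{g\cdot x}=g\cdot\Pi_x$. In particular $\Pi_T$ is invariant under $G_T$, so rigidity gives $\Pi_T=\lambda T$, and hence $\Pi_x=\lambda x$ throughout $X$. Taking $x=T^*$ gives $\lambda T^*=\Pi_T^*=\lambda^*T^*$, so $\lambda$ is real.

We show in Appendix~A that, at every global minimum and after a transformation in $\hat G$,
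\begin{equation}\label{eq:vev}
\langle\phi_x\rangle\propto\delta_{x,T},\qquad\langle\phi'_x\rangle\propto\delta_{x,T},\qquad\langle\sigma\rangle\neq0,
\end{equation}
simultaneously for all links. The flavon $\eta$, whose components are permuted by left multiplication in $\hat G$, serves only to select this relative orientation. The messengers with $x\neq T$ are then massive and do not mix with other fermions. Those with $x=T$ are eliminated using the identity
\begin{equation}\label{eq:elim}
F^TAS+S'^TBS+S'^TCF'=(S'^T+F^TAB^{-1})\,B\,(S+B^{-1}CF')-F^TAB^{-1}CF' .
\end{equation}
What remains of the link is the single term
\begin{equation}\label{eq:linkeff}
u\,F^T\,T\,F',\qquad u=-\lambda\,\frac{\langle\phi_T\rangle\langle\phi'_T\rangle}{\langle\sigma\rangle}\in\mathbb R .
\end{equation}
All the Yukawa couplings and VEVs of the link enter through this one real number, which can be given any value by rescaling the $C_x$.

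A \emph{bridge} from $F$ to $F'$ carrying a cyclotomic matrix $Y=T_1T_2$ has three parts: the link $T_1$ from $F$ to $\Psi$, a mass term $\sigma_\Psi\Psi'^T\Psi$, and the link $T_2$ from $\Psi'$ to $F'$. Applying Eq.~(\ref{eq:elim}) once more, to $\Psi$ and $\Psi'$, leaves
\begin{equation}\label{eq:bridge}
u\,F^T\,Y\,F',
\end{equation}
again with a free real coefficient.

\subsection{The Lagrangian}

The leptonic Yukawa couplings of the model are
\begin{equation}\label{eq:lag}
\mathcal L=y_\nu HL^TN+y_EH^\dagger L^TE^c+\sigma_NN'^TN+\sigma_EE^TE^c+\sum_{\text{bridges}}\sigma_\Psi\Psi'^T\Psi+\sum_{\text{links}}\mathcal L_T+H.C.,
\end{equation}
where a real coefficient is understood in each $\sigma$ term. Besides $\hat G$, we impose three kinds of Abelian symmetry.
\begin{itemize}
\item[a)] A $C_4$ multiplies every Weyl fermion by $i$ and every scalar by $-1$.
\item[b)] Each lepton multiplet other than $L$, $N$ and $E^c$ has its own $C_2$. This changes the sign of the multiplet and of the flavons which multiply it in Eq.~(\ref{eq:lag}). Here all the $S_x$ of a link count as one multiplet, and likewise the $S'_x$.
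\item[c)] For each link and each $x\in X$, a $C_2$ changes the signs of $\phi_x$, $\phi'_x$, $S_x$ and $S'_x$. For each $g\in\hat G$, a $C_2$ changes the sign of $\eta_g$ alone.
\end{itemize}
These transformations are normalised by $\hat G$, so the full symmetry group is finite.

Symmetry a) forbids all bare fermion masses. Symmetries b), with gauge invariance, allow $H$ and each of $\phi$, $\phi'$ and $\sigma$ to couple only to the pairs of lepton multiplets shown. Symmetries c) make the couplings in Eq.~(\ref{eq:link}) diagonal in $x$ and forbid any Yukawa coupling of $\eta$. In the first five terms of Eq.~(\ref{eq:lag}), Schur's lemma and $CP$ make each coupling a real multiple of the identity. Thus Eq.~(\ref{eq:lag}) contains every renormalisable lepton mass term and Yukawa coupling that the symmetry allows. The quarks are singlets of $G$ and keep Yukawa couplings of the usual form; we do not address their masses or $CP$ phase.

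\subsection{The charged leptons}

We connect $E$ to $e^c$, $\mu^c$ and $\tau^c$ by three links carrying the vectors $T_\ell$ of Eq.~(\ref{eq:Tl}). Their messengers are vector-like charged singlets. Before electroweak symmetry breaking there is one massless positively charged state for each $\ell$. By Eqs.~(\ref{eq:link}) and~(\ref{eq:lag}), it is a combination of $\ell^c$, the messenger $S_{T_\ell}$ of its own link, and a component of $E^c$ along $\Pi_{T_\ell}\propto T_\ell$.

The $T_\ell$ are mutually orthogonal, and so these three states are orthogonal too. The Higgs VEV therefore pairs the $\ell$th of them with the charged component of $T_\ell^TL$, with an adjustable mass. Hence the flavour basis is the $\mu$-$\tau$ rotated basis, $L_{\text{flavour}}=RL$. A mass matrix $M$ in the flavour basis is $R^TMR$ in the cube basis.

\subsection{The neutrinos}

Suppose that eliminating all the other neutral singlets leaves a term $\frac12N'^T\Lambda N'$. The remaining mass terms are
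\begin{equation}
m_D\,\nu^TN+M_N\,N'^TN+\tfrac12N'^T\Lambda N' ,
\end{equation}
where $m_D$ and $M_N$ are real numbers. The mass matrix of $(N,N')$ is invertible for every $\Lambda$, and the see-saw formula gives
\begin{equation}\label{eq:seesaw}
M_\nu=\frac{m_D^2}{M_N^2}\,\Lambda\qquad\text{(cube basis)}.
\end{equation}
Eliminating invertible blocks one after another gives the same result as applying the see-saw formula to all the singlets at once. No hierarchy among the heavy masses has been assumed.

For a linear texture, $\sum_jt_jM_j$, we introduce one bridge from $N'$ to $N'$ for each $j$, carrying $Y=R^TM_jR$. Eqs.~(\ref{eq:bridge}) and~(\ref{eq:seesaw}) then give the texture, with independent real coefficients.

For a general texture we first linearise the polynomial, by a standard device~\cite{Higman}. Write $R^T\mathcal M(t)R=\sum_\alpha Y_\alpha t^\alpha$, where $t^\alpha$ runs over the $D$ monomials of degree at most that of $\mathcal M$. Let $w(t)$ be the column of these monomials, ordered by degree and starting with $1$. For each monomial other than $1$, choose one factorisation $t^\alpha=t_j\,t^{\alpha'}$ and set $(K_j)_{\alpha\alpha'}=1$. All other entries of the $K_j$ are zero. Then
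\begin{equation}
Q(t)\,w(t)=(1,0,\dots,0)^T,\qquad Q(t)=I-\sum_jt_jK_j ,
\end{equation}
and $Q(t)$ is triangular with unit diagonal. It follows that
\begin{equation}\label{eq:linearise}
R^T\mathcal M(t)R=\mathcal Y\,\big(Q(t)\otimes I\big)^{-1}\mathcal E,
\end{equation}
where $\mathcal Y$ is the $3\times3D$ row of blocks $Y_\alpha$ and $\mathcal E=(1,0,\dots,0)^T\otimes I$.

We add neutral multiplets $Z$ and $Z'$ in the defining representation of a factor $W(3D,2)$. We introduce a bridge $\mathcal Y$ from $N'$ to $Z$, a bridge $\mathcal E$ from $Z'$ to $N'$, and bridges $I$ and $-K_j\otimes I$ from $Z'$ to $Z$. Together they give
\begin{equation}
u\,N'^T\mathcal YZ+Z'^T\Big[\Big(u_0I-\sum_ju_jK_j\Big)\otimes I\Big]Z+u'\,Z'^T\mathcal EN' .
\end{equation}
For $u_0\neq0$, Eqs.~(\ref{eq:elim}) and~(\ref{eq:linearise}) yield
\begin{equation}
\Lambda=-\frac{2uu'}{u_0}\,R^T\mathcal M(t)R,\qquad t_j=\frac{u_j}{u_0}.
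\end{equation}
By Eq.~(\ref{eq:seesaw}), the mass matrix in the flavour basis is $m_0\mathcal M(t)$, with $m_0$ and the $t_j$ real and free. Vacua related to Eq.~(\ref{eq:vev}) by $G$ are equivalent to it, and those related by $CP$ give the complex conjugate matrix. With Appendix~A, this proves statement i). Any leptonic $CP$ violation is spontaneous, and the phases in the coefficients of $\mathcal M$ are calculable in the sense of ref.~\cite{BGG}.

\subsection{The Simplest texture}

Statement i) covers Eq.~(\ref{eq:texture}) with $\epsilon=1$. It also covers the prediction of ref.~\cite{KHS}, since the inverse of the $\epsilon=0$ matrix is a real multiple of its adjugate. For $\epsilon=1$ there is a more direct realisation. Take
\begin{equation}
G=S_4\times W(3,4)\times C_6 ,
\end{equation}
where $C_6=W(1,6)$ multiplies $e^c$, $\mu^c$ and $\tau^c$ by a sixth root of unity. Replace the vectors~(\ref{eq:Tl}) by $(1,1,1)^T$, $(1,\omega,\omega^2)^T$ and $(1,\omega^2,\omega)^T$, with $\omega=e^{2\pi i/3}$. These are the non-degenerate eigenvectors of a three-fold rotation, whose eigenvalues can be compensated by $C_6$. Each is sent to its conjugate by $-P\in S_4$ combined with $-1\in C_6$. They are therefore rigid, and they are mutually orthogonal.

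Let $R_\omega$ have these vectors, normalised, as its rows. In the cube basis Eq.~(\ref{eq:texture}) becomes
\begin{equation}\label{eq:cubeform}
R_\omega^TMR_\omega=c\,I+a\,P+y\,\text{Diag}(i\epsilon,1,-1).
\end{equation}
For $\epsilon=1$ all three matrices on the right belong to $W(3,4)$. The $3\times3$ identity is rigid under $S_4\times W(3,4)$ by Schur's lemma, and hence so is every element of $W(3,4)$. Three bridges with $T_1=I$ and $T_2=I$, $P$ and $\text{Diag}(i,1,-1)$ thus give T$\chi$M together with the original Simplest relation.

\section{The textures which a finite symmetry can give}
\label{sec:converse}

We now prove statement ii). Consider any set of singlet neutrinos and flavons with a finite symmetry group, which may contain $CP$ transformations. All invariant masses and Yukawa couplings are free. The VEV of each flavon multiplet is an arbitrary vector in the subspace left fixed by some subgroup. The subgroup may differ between multiplets, or all the flavons may be treated as one reducible multiplet, as in our model.

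We use the fact that \emph{every real representation of a finite group has a basis in which its matrices have real cyclotomic entries}. For irreducible representations which stay irreducible over $\mathbb C$, this is Theorem~1 of ref.~\cite{Pasechnik}. Every other real irreducible representation is a complex one regarded as real. For those it follows from Brauer's theorem that every complex representation can be written with cyclotomic entries~\cite{Serre}.

Choose such a basis for each flavon multiplet. Next regard the space of singlet neutrinos as a real vector space. The symmetry group and multiplication by $i$ generate a finite group acting on it, so the same fact applies. The real cyclotomic span of the resulting basis is closed under multiplication by $i$, and so is a vector space over the field of all cyclotomic numbers. A basis of that vector space is a complex basis for the singlets, in which the symmetries act by cyclotomic matrices, combined with conjugation for $CP$ elements. This basis need not be orthonormal, but the see-saw formula does not depend on the basis used for the singlets. The Higgs doublet can transform only by roots of unity, again combined with conjugation.

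The conditions on the VEVs, and on the real and imaginary parts of the couplings, are now linear equations with real cyclotomic coefficients. Their solution spaces have cyclotomic bases. Let $t$ denote the real coordinates in these bases, with the Higgs VEV absorbed in the Dirac couplings. Then the Dirac and Majorana matrices, $M_{\text{Dir}}(t)$ and $M_{\text{Maj}}(t)$, are polynomials with cyclotomic coefficients, and
\begin{equation}
M_\nu=-M_{\text{Dir}}M_{\text{Maj}}^{-1}M_{\text{Dir}}^T=\frac{\mathcal M(t)}{|\det M_{\text{Maj}}|^2},\qquad
\mathcal M=-(\det M_{\text{Maj}})^*\,M_{\text{Dir}}\,\text{adj}(M_{\text{Maj}})\,M_{\text{Dir}}^T .
\end{equation}
Rescaling all the couplings in $M_{\text{Maj}}$ multiplies $M_\nu$ by an arbitrary non-zero real number, and $\mathcal M$ vanishes wherever $M_{\text{Maj}}$ is singular. Apart from the zero matrix, the mass matrices of the model are therefore exactly those of Eq.~(\ref{eq:cyc}). This proves statement ii). Restricting $t$ to an open region does not add any polynomial relation.

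The restriction in ii) has content. Matrices with cyclotomic entries are dense in any cyclotomic texture, and when their masses are non-degenerate, both the masses and the moduli of the mixing matrix are algebraic numbers. So Eq.~(\ref{eq:relation}) cannot be obtained with a transcendental $\kappa$, such as $\pi/4$. Nor does every algebraic family occur. For a fixed mixing matrix, the family of signed masses with $e_1^3+e_2^3=e_3^3$ is excluded, because polynomial solutions of this equation have constant ratios.

\section{Comparison with experimental data}
\label{sec:data}

We use the normal-ordering results of ref.~\cite{NuFit} (the ATM-IC23 analysis), treating the errors as independent and Gaussian. From $\Delta m^2_{21}=74.51^{+0.71}_{-0.69}$~meV$^2$ and $\Delta m^2_{31}=2514\pm15$~meV$^2$ we get
\begin{equation}
\Delta m^2_{21}/\Delta m^2_{31}=0.02964\pm0.00033 .
\end{equation}
The Simplest relation then gives $\sin^2\theta_{13}=0.01976\pm0.00022$, which is $4.3\sigma$ too low. Moreover, T$\chi$M requires $\sin^2\theta_{12}>1/3$, whereas the $3\sigma$ range ends at $0.3212$. Thus neither version of Eq.~(\ref{eq:texture}), including that of ref.~\cite{KHS}, describes the present data.

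Statement i) lets us keep the form of the Simplest predictions while changing their constants. Fix rational numbers $\kappa>0$ and $0<\beta<1$, and put
\begin{equation}
U=\begin{pmatrix}\sqrt{1-\beta}&\sqrt\beta&0\\[2pt]
-\sqrt{\frac\beta2}&\sqrt{\frac{1-\beta}2}&\frac i{\sqrt2}\\[4pt]
-\sqrt{\frac\beta2}&\sqrt{\frac{1-\beta}2}&-\frac i{\sqrt2}\end{pmatrix}
\begin{pmatrix}\cos\chi&0&\sin\chi\\0&1&0\\-\sin\chi&0&\cos\chi\end{pmatrix},\qquad t_1=\tan\frac\chi2 .
\end{equation}
With $r=(1-\beta)\sin^2\chi/\kappa$ and $q=(1-r)t_2+r$, define
\begin{equation}
e_2=(1-r)t_2^2+r,\qquad e_1=e_2-2qt_2,\qquad e_3=e_2-2q .
\end{equation}
These satisfy
\begin{equation}\label{eq:conic}
(1-r)e_1^2+re_3^2=e_2^2-4q^2e_2+4q^2e_2=e_2^2 .
\end{equation}
Now take
\begin{equation}\label{eq:kappatex}
M_\nu=m_0\,U^*\,\text{Diag}(e_1,e_2,e_3)\,U^\dagger .
\end{equation}
Once a power of $1+t_1^2$ is absorbed in $m_0$, this is a cyclotomic texture. It has three real parameters, as does that of ref.~\cite{KHS}.

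Eq.~(\ref{eq:conic}) states that $\Delta m^2_{21}/\Delta m^2_{31}=r$, so Eq.~(\ref{eq:relation}) holds exactly with the chosen $\kappa$. We also have $|U_{e2}|^2=\beta$, $\theta_{23}=45^\circ$ and $\delta_{CP}=\pm90^\circ$, and the ordering is normal. Every normally ordered spectrum with the ratio $r$ occurs, with $t_2=(m_1-m_2)/(m_3-m_2)$. In particular $m_1$ may vanish, giving $\sum m_i=59$~meV, below the $\Lambda$CDM limit of $64$~meV in ref.~\cite{DESI}.

\begin{table}[H]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & Data~\cite{NuFit} & $\kappa=\frac23,\ \beta=\frac13$ & Ref.~\cite{Kr3} & $\kappa=\frac34,\ \beta=\frac3{10}$\\
\hline
$\sin^2\theta_{13}$ & $0.02240^{+0.00052}_{-0.00057}$ & $0.01976\pm0.00022$ & $0.02233$ & $0.02223\pm0.00025$\\
$\sin^2\theta_{12}$ & $0.3039^{+0.0054}_{-0.0055}$ & $0.340$ & $0.318$ & $0.307$\\
$\sin^2\theta_{23}$ & $0.480^{+0.076}_{-0.015}$ & $0.5$ & $0.5$ & $0.5$\\
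$\delta_{CP}$ (degrees) & $207^{+24}_{-38}$ & $90$ or $270$ & $270$ & $90$ or $270$\\
\hline
\end{tabular}
\end{center}
\caption{Mixing parameters from Eq.~(\ref{eq:kappatex}), using the measured mass-squared differences. The model of ref.~\cite{Kr3}, which also fixes the mass ratios, is shown for comparison.}
\label{tab:data}
\end{table}

As Table~\ref{tab:data} shows, $\kappa=3/4$ and $\beta=3/10$ put all three angles within $1\sigma$. The phase $\delta_{CP}=270^\circ$ lies outside the $1\sigma$ range but inside the $3\sigma$ range. One may instead take for $U$ the standard parameterisation, with every angle and phase expressed through the tangent of its half, and set $r=\sin^2\theta_{13}/\kappa$. This gives a model which imposes Eq.~(\ref{eq:relation}) and leaves everything else free.

We chose $3/4$ and $3/10$ knowing the data, so the agreement is not evidence for the model. Indeed, statement i) with $k=0$ turns every cyclotomic symmetric matrix into a ``fully constrained'' prediction, with only the mass scale free. Such predictions are dense among all Majorana mass matrices; Appendix~B bounds the number of fields needed for a given accuracy. Experiment can exclude individual models of this kind, but never the whole class.

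\section{Summary}

We have shown that every cyclotomic texture follows from a renormalisable see-saw model based on $S_4$, a finite auxiliary group and $CP$. No relation among the couplings is imposed, no allowed term is omitted, and the texture holds at every global minimum. Conversely, alignments fixed by the residual symmetries of a finite group give only cyclotomic textures. As particular cases we obtain the original Simplest relation for Majorana neutrinos of any absolute mass, and a three-parameter variant which fits the measured mixing angles.

The result concerns the tree-level mass matrix at the see-saw scale. The alignments are protected against loops and higher-dimensional operators, but the mass matrix can receive corrections from both, and we have not calculated them. The multiplets are in general very large, and we have made no attempt to minimise them or to study their cosmology. Since derivability from a symmetry turns out to be so weak a requirement, the case for any particular texture must rest on the economy of its model and on future measurements.

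\section*{Appendix A: The flavon potential}

We prove Eq.~(\ref{eq:vev}). The potential depends on the Higgs doublet only through $h^2=H^\dagger H$, so we may treat $h$ as one more real field. In units of the flavon scale, consider
\begin{equation}\label{eq:V0}
V_0=(h^2-v^2)^2+\sum_{\varphi}\Big[\Big(\sum_x\varphi_x^2-1\Big)^2+\sum_{x\neq x'}\varphi_x^2\varphi_{x'}^2\Big]
+\sum_{\text{links}}\ \sum_{g\in\hat G}\eta_g^2\sum_{x\neq g\cdot T}\big(\phi_x^2+\phi_x'^{\,2}\big).
\end{equation}
Here $\varphi$ runs over all the flavon multiplets, including $\eta$ and the singlets $\sigma$. This potential is even in every field and invariant under $\hat G$, so it has the full symmetry of the model. It serves only as a reference point in the space of couplings.

Every term of $V_0$ is non-negative. The square bracket vanishes only if $\varphi$ has exactly one non-zero component, equal to $\pm1$. If the non-zero component of $\eta$ is $\eta_g$, the last term vanishes only if those of $\phi$ and $\phi'$ are at $x=g\cdot T$ for every link. So $V_0$ has finitely many zeros, and acting with $g^{-1}$ brings each to the form~(\ref{eq:vev}).

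At a zero where $\varphi_x=\pm1$, the square bracket has the second-order expansion
\begin{equation}
4\,\delta\varphi_x^2+2\sum_{x'\neq x}\delta\varphi_{x'}^2 .
\end{equation}
The Higgs term gives $4v^2\delta h^2$, and the last term of Eq.~(\ref{eq:V0}) contributes non-negatively. Hence the Hessian is positive definite at every zero. Surround the zeros by small disjoint closed balls, of radius less than both $1$ and $v$, on which it stays positive definite. The quartic part of $V_0$ is also positive definite. Outside the balls, therefore,
\begin{equation}\label{eq:outside}
V_0\geq c_0\,(1+|\Phi|^4)
\end{equation}
for some $c_0>0$, where $\Phi$ denotes all the scalar fields.

Now let $V=V_0+\delta V$, where $\delta V$ is \emph{any} invariant polynomial of degree at most four with sufficiently small coefficients. Such $V$, and their positive multiples, form an open set in the space of all allowed potentials. For small enough coefficients $|\delta V|<\frac13c_0(1+|\Phi|^4)$ everywhere, and $|\delta V|<\frac13c_0$ at the centres of the balls. By Eq.~(\ref{eq:outside}), every global minimum of $V$ then lies inside one of the balls. Also $V$ remains strictly convex on each ball, so it has only one minimum there.

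A symmetry which fixes the centre of a ball preserves the ball, and so must fix this minimum. Among such symmetries are the $C_2$ groups of type c) belonging to all $x\neq g\cdot T$ and to all $\eta_{g'}$ with $g'\neq g$. The corresponding flavon components therefore vanish exactly. The other components stay non-zero, because they lie in the ball. This is Eq.~(\ref{eq:vev}). Their magnitudes and signs affect only real coefficients such as $u$ in Eq.~(\ref{eq:linkeff}).

The vanishing components are odd under unbroken symmetries, so no invariant of higher degree and no radiative correction can generate a tadpole for them. There are no massless flavons. As in any non-supersymmetric see-saw model, the smallness of $v$ is not explained.

\section*{Appendix B: The number of fields}

The group $G$ in Section~\ref{sec:group} grows with the entries of $Y$. This can be avoided by placing bridges in series. Let $Y$ be a $3\times3$ matrix whose entries have integer real and imaginary parts, smaller than $2^s$ in modulus. Write $Y=\sum_{j=0}^{s-1}2^jY^{(j)}$, where the real and imaginary parts of the entries of $Y^{(j)}$ are $0$ or $\pm1$. Then
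\begin{equation}
Y=\begin{pmatrix}I&0\end{pmatrix}
\begin{pmatrix}2I&Y^{(0)}\\0&I\end{pmatrix}
\begin{pmatrix}2I&Y^{(1)}\\0&I\end{pmatrix}\cdots
\begin{pmatrix}2I&Y^{(s-1)}\\0&I\end{pmatrix}
\begin{pmatrix}0\\I\end{pmatrix}.
\end{equation}
Twice any entry of any factor is a sum of four fourth roots of unity. Taking $p=4$ for the square factors and $p=8$ for the two end factors, each is carried by a bridge with $n=144$ and $m=4$.

Successive bridges are joined by pairs of sextets of $W(6,2)$. Each pair has its own $\sigma$ mass term and $C_2$ symmetries of type b), and is eliminated by Eq.~(\ref{eq:elim}). The single group $G=S_4\times W(6,2)\times W(144,4)$ then serves for every $Y$, and only the numbers of multiplets and of $C_2$ factors grow. Any Majorana mass matrix can thus be approximated to a relative accuracy of order $2^{-s}$ by a fully constrained model whose number of fields is linear in $s$, although with a very large constant.

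\end{document}
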